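\documentclass[a4paper,10pt]{article}
\title{On the Marcinkiewicz theorem for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
We prove that the vector groups are the only connected unimodular Lie groups
on which the theorem of Marcinkiewicz holds. In particular, the Heisenberg group
carries invariant differential operators of every order $n\geq3$ whose heat kernels are
probability densities for all large times.
\end{abstract}

\section{Main Results}
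Let $G$ be a connected Lie group with Lie algebra $\g$. An element $P$ of the real enveloping
algebra $U(\g)$ is a left-invariant differential operator on $G$. In a unitary representation
$\pi$ it acts on the smooth vectors by an operator $d\pi(P)$. We call $P$ \textit{admissible}
if, for every $\pi$, the closure of $d\pi(P)$ generates a strongly continuous semigroup
$e^{t\,d\pi(P)}$. A finite signed measure $\mu$ is the \textit{kernel of $P$ at time $t$} if
\[\pi(\mu):=\int_G\pi(g)\,d\mu(g)=e^{t\,d\pi(P)}\]
for every unitary representation $\pi$. We say that $G$ has the \textit{Marcinkiewicz property}
if every admissible $P$ whose kernel at time $1$ is a probability measure has order at most $2$.

For $G=\R^n$ the condition on $\mu$ says that its characteristic function is the exponential
of a polynomial, and the property is the classical theorem of Marcinkiewicz [M].
Feldman [F] solved the corresponding problem for abelian groups, where the obstruction is a
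circle subgroup. On an arbitrary Lie group, Hunt's theorem [Hun] bounds the order by $2$
if the kernel is a probability measure at \textit{every} time. Positivity at a single time
is a much weaker assumption. An analogue of the Marcinkiewicz theorem for free Lie algebras
has recently been conjectured, and proved in special cases, in [S]. In free probability
the analogue is false [BV].

We ask which connected Lie groups have the Marcinkiewicz property. Our first two theorems
show that it can fail on groups with no nontrivial compact subgroup.

\begin{thmA}
Let $G$ be the Heisenberg group, with $[X,Y]=Z$. Let $Q$ be a real polynomial of degree
$n\geq3$ such that $Q(0)=0$ and $\re Q(i\lambda)$ is bounded above on $\R$. Then
\[P=X^2+Y^2+Q(Z)\]
is admissible, and its kernel at time $t>0$ is a Schwartz function $p_t$ of integral $1$.
This function changes sign for all small $t$. It is nonnegative for all large $t$ if and only if
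\begin{itemize}
\item[\rm(i)] $\re Q(i\lambda)<|\lambda|$ for all real $\lambda\neq0$, and
\item[\rm(ii)] the polynomial $\re Q(i\lambda)$ has degree at least $n-1$.
\end{itemize}
\label{thma}
\end{thmA}

\begin{thmA}
Let $V_+$ and $V_-$ be nonzero Euclidean spaces, and let $0<\kappa\leq1$. Let $G$ be the simply
connected group with Lie algebra $\R X\ltimes(V_+\oplus V_-)$, where $V_+\oplus V_-$ is abelian and
\[\ad X|_{V_+}=\tfrac12+J_+,\qquad \ad X|_{V_-}=-\tfrac{\kappa}{2}+J_-\]
with $J_\pm$ skew-symmetric. Let $\Delta_\pm$ be the sum of the squares of an orthonormal basis
of $V_\pm$. Then, for all sufficiently small $\varepsilon>0$, the operator
\[P=X^2+\Delta_++\Delta_--\varepsilon\Delta_+\Delta_-\]
is admissible and its kernel at time $1$ is a probability measure.
\label{thmb}
\end{thmA}

\begin{thmA}
A connected unimodular Lie group has the Marcinkiewicz property if and only if it is isomorphic
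to some $\R^n$. More generally, a connected Lie group with this property is either a vector group or
\[\R^k\times(\R\ltimes_M\R^n)\qquad(k\geq0,\ n\geq1),\]
where $x\in\R$ acts on $\R^n$ by $e^{xM}$ and all eigenvalues of $M$ have positive real part.
\label{thmc}
\end{thmA}

Thus the property fails on every non-abelian connected nilpotent group and on every nontrivial
connected semisimple group. We do not decide whether the non-unimodular groups displayed in
Theorem \ref{thmc} have it. The smallest of them is the $ax+b$ group.

The proofs rest on the following known results.

\begin{thm}[{[M]}, {[L, Chapter 7]}]
Let $\psi$ be the characteristic function of a probability measure on $\R$.
\begin{itemize}
\item[\rm(a)] If $\psi$ is the exponential of a polynomial, then this polynomial has degree at most $2$.
\item[\rm(b)] If $\psi$ extends holomorphically to the strip $|\im\lambda|<r$, then the extension is
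bounded on each horizontal line in the strip.
\end{itemize}
\label{thm1}
\end{thm}

\begin{thm}[{[G]}, {[Hul]}]
In exponential coordinates $(w,z)\in\R^2\times\R$ on the Heisenberg group, the diffusion
generated by $X^2+Y^2$ has at time $t>0$ a Schwartz density $h_t$, and
\[\int_{\R}h_t(w,z)e^{i\lambda z}\,dz
=\frac{1}{4\pi t}\,\frac{t\lambda}{\sinh t\lambda}
 \exp\Big(-\frac{|w|^2}{4t}\,t\lambda\coth t\lambda\Big).\]
\label{thm2}
\end{thm}

\begin{thm}[{[CM]}]
Let $\omega=(x_s)_{0\leq s\leq1}$ be a Brownian motion with $x_0=0$ and $\E x_s^2=2s$, and let
$h\in C_c^\infty(0,1)$. For every nonnegative measurable functional $\Phi$,
\[\E\,\Phi(\omega)=\E\Big[\Phi(\omega+h)
 \exp\Big(\frac12\int_0^1h''(s)x_s\,ds-\frac14\int_0^1h'(s)^2\,ds\Big)\Big].\]
\label{thm3}
\end{thm}

\section{Analytic setup}
For a unitary representation $\pi$ of $G$ on $\mathcal H$, let $\mathcal H^\infty$ be the space
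of smooth vectors. It is a Fr\'echet space for the seminorms $\|d\pi(u)f\|$, $u\in U(\g)$.

A dense subspace which lies in the domain of the generator of a strongly continuous semigroup,
and which the semigroup preserves, is a core for the generator [EN, Proposition II.1.7].
Hence, to show that $P$ is admissible and that $e^{t\,d\pi(P)}=T_t$, it is enough to find for each
$\pi$ a strongly continuous semigroup $T_t$ with
\begin{equation}
T_t\mathcal H^\infty\subset\mathcal H^\infty,\qquad
\frac{d}{dt}\Big|_{t=0}T_tf=d\pi(P)f\quad(f\in\mathcal H^\infty).
\label{eq:core}
\end{equation}

To pass from one group to another we use a theorem of Poulsen.

\begin{thm}[{[P]}]
A subspace of $\mathcal H^\infty$ which is dense in $\mathcal H$ and invariant under $\pi(G)$
is dense in $\mathcal H^\infty$.
\label{thm4}
\end{thm}

\begin{cor}
Let $\phi:H\to G$ be a homomorphism of connected Lie groups with injective differential.
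If $G$ has the Marcinkiewicz property, then so does $H$.
\label{cor5}
\end{cor}
\begin{proof}
Let $P$ be admissible on $H$, with a probability measure $\mu$ as its kernel at time $1$.
Its image $P'$ in $U(\g)$ has the same order, by the Poincar\'e--Birkhoff--Witt theorem.
Let $\pi$ be a unitary representation of $G$. By Theorem \ref{thm4}, the smooth vectors of $\pi$
are dense in those of $\pi\circ\phi$. So $d\pi(P')$ and $d(\pi\circ\phi)(P)$ have the same closure.
Therefore $P'$ is admissible with kernel $\phi_*\mu$, and its order is at most $2$.
\end{proof}

\section{Proof of Theorem \ref{thma}}
We reduce the problem to one variable and then use the first poles of $\lambda/\sinh\lambda$.

\begin{proof}[Proof of Theorem \ref{thma}]
Write $\widehat f(w,\lambda)=\int f(w,z)e^{i\lambda z}dz$, and define $p_t$ by
\begin{equation}
\widehat p_t(w,\lambda)=\widehat h_t(w,\lambda)\,e^{tQ(i\lambda)}.
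\label{eq:pt}
\end{equation}
All derivatives of $e^{tQ(i\lambda)}$ have polynomial growth, so $p_t$ is a real Schwartz function
of integral $1$. In a unitary representation we have $\pi(\exp zZ)=e^{iz\Lambda}$ for a self-adjoint
operator $\Lambda$ commuting with $\pi(G)$, and \eqref{eq:pt} gives
\[\pi(p_t)=\pi(h_t)\,e^{tQ(i\Lambda)}.\]
This is a product of two commuting strongly continuous semigroups, whose generators act on
$\mathcal H^\infty$ as $d\pi(X^2+Y^2)$ and $d\pi(Q(Z))$. Since $p_t$ is a Schwartz function,
$\pi(p_t)$ maps $\mathcal H$ into $\mathcal H^\infty$. Thus \eqref{eq:core} holds, and $P$ is
admissible with kernel $p_t$.

We have
\[x\coth x-1=2\sum_{k=1}^\infty\Big(1-\frac{1}{1+x^2/(\pi k)^2}\Big),\]
and each $(1+x^2/(\pi k)^2)^{-1}$ is a characteristic function. So, for $c\geq0$, the function
$\exp(-c(x\coth x-1))$ is the characteristic function of a limit of compound Poisson laws.
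By Theorem \ref{thm2} and \eqref{eq:pt}, the function $p_t(w,\cdot)$ is therefore the convolution
of $p_t(0,\cdot)$ with a positive measure. It follows that $p_t\geq0$ if and only if
\[\psi_t(\lambda)=\frac{t\lambda}{\sinh t\lambda}\,e^{tQ(i\lambda)}\]
is a characteristic function.

Suppose that this holds along a sequence $t\to0$. The characteristic functions
$\psi_t^{\lfloor1/t\rfloor}$ then converge pointwise to $e^{Q(i\lambda)}$, which contradicts
Theorem \ref{thm1}(a). Hence $p_t$ changes sign for all small $t$.

Let $n'\geq2$ be the largest even integer not exceeding $n$. For real $y$, the function
$\re Q(y+i\lambda)$ is an even polynomial in $\lambda$ of degree at most $n'$, and the coefficient
of $\lambda^{n'}$ is
\[a(y)=(-1)^{n'/2}\,Q^{(n')}(y)/n'!.\]
Our assumption on $Q$ gives $a(0)\leq0$, and (ii) is equivalent to $a(0)<0$.

Assume first that $p_t\geq0$ for all large $t$. From $|\psi_t|\leq1$ and
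$x/\sinh x\geq2|x|e^{-|x|}$ we get
\[2t|\lambda|\,e^{t(\re Q(i\lambda)-|\lambda|)}\leq1\]
for all large $t$, which gives (i). If $a(0)=0$, then $n$ is odd and $a$ is a nonzero linear function.
We can then choose $y$ with $|y|<\pi/t$ and $a(y)>0$. The function $\psi_t$ is holomorphic for
$|\im\lambda|<\pi/t$ and unbounded on the line $\im\lambda=-y$, contrary to Theorem \ref{thm1}(b).
This proves (ii).

Conversely, assume (i) and (ii). The function $\re Q(i\lambda)$ is $O(\lambda^2)$ near $0$ and is
bounded above, so (i) gives $\theta\in(0,1)$ with $\re Q(i\lambda)\leq\theta|\lambda|$ on $\R$.
Since $a(0)<0$, there are $r,R>0$ such that $\re Q(y+i\lambda)\leq\theta R$ for $|y|\leq r$ and all
real $\lambda$. We claim that
\begin{equation}
t\re Q\Big(\frac{y+i\lambda}{t}\Big)\leq\theta|\lambda|+C
\qquad(|y|\leq5,\ \lambda\in\R,\ t\geq5/r)
\label{eq:dom}
\end{equation}
with $C$ independent of $t$. For $|\lambda|\geq Rt$ this follows from the choice of $R$.
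For $|\lambda|\leq Rt$ the left hand side differs from $t\re Q(i\lambda/t)$ by a bounded amount,
because $Q'$ is bounded on compact sets.

It remains to show that, for large $t$, the function
\[g_t(z)=\frac1{2\pi}\int_{\R}\frac{\lambda}{\sinh\lambda}\,e^{tQ(i\lambda/t)}e^{-i\lambda z}\,d\lambda\]
is nonnegative. For $\pm z>0$ we move the contour to $\im\lambda=\mp3\pi/2$, crossing the pole at
$\mp i\pi$. By \eqref{eq:dom},
\[g_t(z)=\pi e^{tQ(\pm\pi/t)}e^{-\pi|z|}+O(e^{-3\pi|z|/2})\]
uniformly for $t\geq5/r$. The real numbers $tQ(\pm\pi/t)$ are bounded. Hence there is $z_0$,
independent of $t$, such that $g_t(z)>0$ for $|z|\geq z_0$. On the other hand, by \eqref{eq:dom} and
dominated convergence, $g_t(z)$ tends uniformly to
\[\frac{\pi}{4}\,\mathrm{sech}^2\Big(\frac{\pi}{2}\big(z-Q'(0)\big)\Big)\]
as $t\to\infty$. So $g_t$ is also positive on $[-z_0,z_0]$ for large $t$.
\end{proof}

\begin{cor}
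For every $n\geq3$, some operator of order $n$ on the Heisenberg group has a probability density
as its kernel at time $1$. This density is not the law at time $1$ of any left-invariant diffusion
started at the identity.
\label{cor6}
\end{cor}
\begin{proof}
Conditions (i) and (ii) hold for $Q=(-1)^{n/2+1}Z^n$ if $n$ is even, and for
$Q=Z^n+(-1)^{(n+1)/2}Z^{n-1}$ if $n$ is odd. Take the operator $tP$ with $t$ large.

Let $\sigma$ be a finite-dimensional unipotent representation. Expanding \eqref{eq:pt} at
$\lambda=0$ gives $\sigma(p_t)=\sigma(h_t)e^{tQ(d\sigma(Z))}=e^{d\sigma(tP)}$. If $p_t$ were the law
of a diffusion with generator $P'$, this matrix would also equal $e^{d\sigma(P')}$. Both exponents
are nilpotent, so $d\sigma(tP)=d\sigma(P')$. Grade $U(\g)$ by $\deg X=\deg Y=1$, and let $\sigma$
run over the quotients of $U(\g)$ by the elements of degree $>N$. We obtain $tP=P'$, which is
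impossible since $P'$ has order at most $2$.
\end{proof}

\textbf{Remark.}
In the terminology of [DGK], the semigroups satisfying (i) and (ii) are uniformly eventually
positive without being positive. By Theorem \ref{thm1}(a), no differential operator with constant
coefficients on $\R^n$ behaves in this way.

\section{Proof of Theorem \ref{thmb}}
The Feynman--Kac formula will express the kernel as an average of signed kernels over Brownian paths.
We dominate the negative part belonging to one path by the positive part belonging to a translated path.
Put $V=V_+\oplus V_-$, $n_\pm=\dim V_\pm$ and $n=n_++n_-$, and write $\xi=(\xi_+,\xi_-)$ for $\xi\in V$.
In this section $c$ and $C$ denote positive constants depending only on $n_\pm$ and $\kappa$.

\begin{lem}
Let
\[k_\delta(y)=\frac1{(2\pi)^n}\int_V
 \exp\big(-|\xi|^2-\delta|\xi_+|^2|\xi_-|^2-i\langle y,\xi\rangle\big)\,d\xi,\]
and let $k_\delta^-=\max(-k_\delta,0)$. There is $\delta_0>0$ such that, for $0<\delta\leq\delta_0$,
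\[|k_\delta(y)|\leq Ce^{-2|y|},\qquad
k_\delta^-(y)\leq C\exp\big(-c\delta^{-1/4}-|y|\big)\]
for all $y$, and $k_\delta(y)\geq c$ for $|y|\leq1$.
\label{lem7}
\end{lem}
\begin{proof}
Extend $q(\xi)=|\xi_+|^2|\xi_-|^2$ to the complexification of $V$ as a polynomial. For $\xi,\eta\in V$,
\begin{align*}
\re q(\xi-i\eta)
&=(|\xi_+|^2-|\eta_+|^2)(|\xi_-|^2-|\eta_-|^2)-4\langle\xi_+,\eta_+\rangle\langle\xi_-,\eta_-\rangle\\
&\geq-3\big(|\xi_+|^2|\eta_-|^2+|\eta_+|^2|\xi_-|^2\big)\geq-3|\xi|^2|\eta|^2.
\end{align*}
If $\delta|\eta|^2\leq1/6$, then $|e^{-\delta q(\xi-i\eta)}|\leq e^{|\xi|^2/2}$, and a shift of contour gives
\[k_\delta(y)=\frac{e^{|\eta|^2-\langle y,\eta\rangle}}{(2\pi)^n}
 \int_V\exp\big(-|\xi|^2+i\langle2\eta-y,\xi\rangle-\delta q(\xi-i\eta)\big)\,d\xi.\]
For $\delta\leq1/24$, the choice $\eta=2y/|y|$ yields the first bound. Next take $\eta=y/2$. Since
\[|e^{-\delta q(\xi-i\eta)}-1|\leq\delta\,(|\xi|^2+|\eta|^2)^2\,e^{|\xi|^2/2},\]
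we obtain
\[k_\delta(y)=(4\pi)^{-n/2}e^{-|y|^2/4}\big(1+O(\delta(1+|y|)^4)\big)\qquad(\delta|y|^2\leq2/3).\]
For small $\delta$ this shows that $k_\delta\geq c$ on the unit ball, and that $k_\delta(y)>0$ for
$|y|\leq c\delta^{-1/4}$. Outside the latter ball, the first bound implies the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
We first construct the semigroup. Let $\pi$ be a unitary representation, and put $\pi_x=\pi(\exp xX)$.
Through the spectral decomposition $\pi(\exp b)=\int e^{i\langle b,\xi\rangle}dE(\xi)$, $b\in V$,
we regard functions of $\xi$ as operators. Then $d\pi(\Delta_\pm)=-|\xi_\pm|^2$ and
\begin{equation}
\pi_x\,F(|\xi_+|^2,|\xi_-|^2)\,\pi_x^{-1}=F(e^x|\xi_+|^2,e^{-\kappa x}|\xi_-|^2).
\label{eq:conj}
\end{equation}
Let $(x_s)_{s\geq0}$ be a Brownian motion with $x_0=0$ and $\E x_s^2=2s$. Put
\begin{gather*}
U_x=e^x|\xi_+|^2+e^{-\kappa x}|\xi_-|^2+\varepsilon e^{(1-\kappa)x}|\xi_+|^2|\xi_-|^2,\\
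m_t=\exp\Big(-\int_0^tU_{x_s}\,ds\Big),\qquad T_t=\E[m_t\pi_{x_t}].
\end{gather*}
By \eqref{eq:conj} and the independence of increments, $T_t$ is a contraction semigroup.
For $f\in\mathcal H^\infty$ we have $d\pi(P)f=d\pi(X)^2f-U_0f$ and $U_x\pi_xf=\pi_xU_0f$.
It\^o's formula therefore gives
\[T_tf-f=\int_0^tT_s\,d\pi(P)f\,ds.\]
So $T_t$ is strongly continuous and satisfies the second condition of \eqref{eq:core}.
By \eqref{eq:conj}, each derivative of $\pi_xm_t\pi_x^{-1}$ with respect to $x$ is a function of
$\xi$ bounded by a constant independent of the path. By the Leibniz rule, for $u\in U(V)$ and
$j\geq0$, the norm of $d\pi(uX^j)m_t\pi_{x_t}f$ is then at most $e^{N|x_t|}$ times a continuous
seminorm of $f$, where $N$ and the seminorm depend only on $u$ and $j$. This bound is integrable,
so $T_t$ preserves $\mathcal H^\infty$. Hence $P$ is admissible and $e^{t\,d\pi(P)}=T_t$.

For a path $\omega=(x_s)_{0\leq s\leq1}$, define
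\[A=\int_0^1e^{x_s}ds,\quad B=\int_0^1e^{-\kappa x_s}ds,\quad W=\int_0^1e^{(1-\kappa)x_s}ds,
\quad \bar x=\int_0^1x_s\,ds,\]
and put $D=A^\kappa B$ and $\delta=\varepsilon W/(AB)$. Jensen's inequality gives
$A\geq e^{\bar x}$, $B\geq e^{-\kappa\bar x}$ and $W\leq A^{1-\kappa}$. Therefore
\begin{equation}
D\geq1,\qquad \delta\leq\varepsilon/D.
\label{eq:delta}
\end{equation}
Assume $\varepsilon\leq\delta_0$. For $b\in V$, set
\[y=(b_+/\sqrt A,\ b_-/\sqrt B),\qquad K_\omega(b)=A^{-n_+/2}B^{-n_-/2}\,k_\delta(y).\]
Then $m_1=\int_VK_\omega(b)\pi(\exp b)\,db$, and the $L^1$-norm of $K_\omega$ is bounded by
Lemma \ref{lem7}. Hence the kernel of $P$ at time $1$ is the finite signed measure $\mu$ given by
\[\int_GF\,d\mu=\int_V\E\big[F(\exp b\,\exp x_1X)\,K_\omega(b)\big]\,db.\]
Its total mass is $1$. Let $K_\omega^\pm$ be the positive and negative parts of $K_\omega$.
To prove $\mu\geq0$, it suffices to show that
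\begin{equation}
\E[\varphi(x_1)K_\omega^-(b)]\leq\E[\varphi(x_1)K_\omega^+(b)]
\label{eq:goal}
\end{equation}
for each $b\in V$ and each nonnegative Borel function $\varphi$. From now on $b$ is fixed.

Put $\tilde x_s=x_s-\bar x$ and $\ell=1+\log D$. The numbers $\tilde A=e^{-\bar x}A$ and
$\tilde B=e^{\kappa\bar x}B$ are at least $1$ and satisfy $\tilde A^\kappa\tilde B=D$.
So their logarithms are at most $C\ell$. Since $\tilde x$ has mean zero,
\begin{equation}
\int_0^1|\tilde x_s|\,ds=2\int_0^1\max(\tilde x_s,0)\,ds\leq2\log(1+\tilde A)\leq C\ell.
\label{eq:osc}
\end{equation}

Fix $h\in C_c^\infty(0,1)$ with $|h|\leq1$, equal to $1$ on an interval $I_+$ and to $-1$ on an
interval $I_-$, each of length $1/3$. For an integer $j\geq1$, let $A_j$, $B_j$ and $y_j$ be the
quantities attached to the path $\omega+jh$. Jensen's inequality on $I_+$ gives
\[A_j\geq e^{\bar x}\int_{I_+}e^{\tilde x_s+j}ds
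 \geq\frac13\exp\Big(\bar x+j-3\int_0^1|\tilde x_s|\,ds\Big),\]
and $B_j$ is estimated in the same way on $I_-$. With \eqref{eq:osc} we obtain
\begin{equation}
e^{\kappa j-C\ell}\leq A_j/A\leq e^j,\qquad e^{\kappa j-C\ell}\leq B_j/B\leq e^j.
\label{eq:ratio}
\end{equation}
Let $\rho_j(\omega)$ be the exponential factor in Theorem \ref{thm3} for the translation $jh$.
Since $\int h''=0$, we may replace $x_s$ by $\tilde x_s$ in it. Thus \eqref{eq:osc} gives
\begin{equation}
\rho_j(\omega)\geq\exp(-Cj\ell-Cj^2).
\label{eq:rho}
\end{equation}

For the given path $\omega$, we now choose
\[j=\big\lceil C_1\big(\ell+\log(1+|y|)\big)\big\rceil.\]
Here $C_1\geq1$ is a constant so large that both ratios in \eqref{eq:ratio} are at least $(1+|y|)^2$.
Then $|y_j|\leq1$. The bound \eqref{eq:delta} holds for every path, so Lemma \ref{lem7} applies
to $\omega+jh$ and gives
\[K_{\omega+jh}(b)\geq c\,e^{-nj/2}A^{-n_+/2}B^{-n_-/2}.\]
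Applied to $\omega$, the same lemma gives
\[K_\omega^-(b)\leq C\exp\big(-c(D/\varepsilon)^{1/4}-|y|\big)A^{-n_+/2}B^{-n_-/2}.\]
Combining these with \eqref{eq:rho} and $j\geq\ell\geq1$, we find
\[K_\omega^-(b)\leq\exp\big(C_2j^2-c(D/\varepsilon)^{1/4}-|y|\big)\,
 2^{-j}\rho_j(\omega)K^+_{\omega+jh}(b)\]
for a constant $C_2$. As $j$ is logarithmic in $D$ and $|y|$, there is a constant $C_3$ with
$C_2j^2\leq C_3D^{1/4}+|y|$. None of the constants depends on $\varepsilon$, $b$ or $\omega$.
So, if $c\varepsilon^{-1/4}\geq C_3$, then every path satisfies
\[K_\omega^-(b)\leq\sum_{j=1}^\infty2^{-j}\rho_j(\omega)K^+_{\omega+jh}(b).\]
Multiply by $\varphi(x_1)$ and take expectations. The translations fix $x_1$, so Theorem \ref{thm3}
turns the $j$-th term into $2^{-j}\E[\varphi(x_1)K^+_\omega(b)]$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thmc}}
Besides Theorems \ref{thma} and \ref{thmb}, we need two more elementary obstructions.
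The first is the one known from the abelian case [F].

\begin{lem}
The Marcinkiewicz property fails for $G$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $G$ contains a circle subgroup.
\item[\rm(b)] There are $E,X\in\g$ such that $\ad E$ is nilpotent, $[E,X]\neq0$ and $\Ad(\exp X)E=E$.
\end{itemize}
\label{lem8}
\end{lem}
\begin{proof}
(a) On $\R/2\pi\mathbb Z$ the operator $-\partial_\theta^4$ is admissible. Its kernel at time $1$ has
the density
\[\frac1{2\pi}\Big(1+2\sum_{k=1}^\infty e^{-k^4}\cos k\theta\Big),\]
which is positive because $2\sum_{k\geq1}e^{-k^4}<1$. Now apply Corollary \ref{cor5}.

(b) Let $\pi$ be a unitary representation, and write $\pi(\exp sE)=e^{is\Lambda}$.
For $Y\in\g$ and $f\in\mathcal H^\infty$ we have
$d\pi(Y)e^{is\Lambda}f=e^{is\Lambda}d\pi(e^{-s\ad E}Y)f$. By Fourier inversion,
\begin{equation}
d\pi(Y)\,u(\Lambda)f=\sum_{j\geq0}\frac{i^j}{j!}\,u^{(j)}(\Lambda)\,d\pi\big((\ad E)^jY\big)f
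\label{eq:comm}
\end{equation}
for every Schwartz function $u$, and the sum is finite. Iterating \eqref{eq:comm} and using cutoffs,
we see that $u(\Lambda)$ preserves $\mathcal H^\infty$, and that \eqref{eq:comm} still holds, whenever
all derivatives of $u$ have polynomial growth.

In particular, the unitary operator $S=e^{i\Lambda^3}$ and its inverse preserve $\mathcal H^\infty$.
Formula \eqref{eq:comm} gives $S^{-1}d\pi(X)S=d\pi(P)$, where
\[P=\sum_{j\geq0}r_j(E)\cdot\big((\ad E)^jX\big),\qquad
r_j(v)=\frac{(-1)^j}{j!}\,e^{v^3}\frac{d^j}{dv^j}e^{-v^3}.\]
The polynomial $r_j$ is real and has degree $2j$. Since $[E,X]\neq0$, the order of $P$ is at least $3$.
The operators $T_t=S^{-1}\pi(\exp tX)S$ satisfy \eqref{eq:core}, so $P$ is admissible.
Finally $\pi(\exp X)$ commutes with $\Lambda$, so $T_1=\pi(\exp X)$. The kernel of $P$ at time $1$
is thus the point mass at $\exp X$.
\end{proof}

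\begin{proof}[Proof of Theorem \ref{thmc}]
The group $\R^n$ has the Marcinkiewicz property, by Theorem \ref{thm1}(a) applied to all
one-dimensional projections.

Conversely, let $G$ have the property. By Corollary \ref{cor5}, so does the simply connected group
of every subalgebra of $\g$. Hence $\g$ has no subalgebra isomorphic to any of the following:
\begin{itemize}
\item[(1)] the Heisenberg algebra, by Corollary \ref{cor6};
\item[(2)] one of the algebras in Theorem \ref{thmb};
\item[(3)] $\mathfrak{sl}_2(\R)$, or the algebra $\mathfrak{so}(2)\ltimes\R^2$ of plane motions.
\end{itemize}
For (3) we use Lemma \ref{lem8}(b), with $E$ a nonzero nilpotent matrix or a translation,
respectively, and with $X$ a rotation such that $\ad X$ has eigenvalues $0,\pm2\pi i$.

By Lemma \ref{lem8}(a), the maximal compact subgroups of $G$, which are connected, are trivial.
So $G$ is simply connected, and $\g$ does not contain $\mathfrak{su}(2)$. Every nonzero semisimple
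real Lie algebra contains $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$. By the Levi decomposition,
$\g$ is solvable.

A non-abelian nilpotent Lie algebra contains a Heisenberg algebra: take a non-central element $Y$
of its second centre and an element $X$ with $[X,Y]\neq0$. So (1) shows that all nilpotent subalgebras
of $\g$ are abelian. This applies to $[\g,\g]$ and to a Cartan subalgebra $\mathfrak a$. In the Fitting
decomposition
\[\g=\mathfrak a\oplus\mathfrak m,\qquad \mathfrak m=[\mathfrak a,\mathfrak m]\subset[\g,\g],\]
the space $\mathfrak m$ is therefore an abelian ideal. All weights $\alpha:\mathfrak a\to\mathbb C$
of $\mathfrak m\otimes\mathbb C$ are nonzero. If $\mathfrak m=0$, then $G$ is a vector group.
Assume $\mathfrak m\neq0$.

For each weight $\alpha$ choose a common eigenvector of $\mathfrak a$, taking it real if $\alpha$ is
real. Its real and imaginary parts span a subspace $V_\alpha\subset\mathfrak m$ of dimension $1$ or $2$.
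For a suitable inner product on $V_\alpha$, every $X\in\mathfrak a$ acts there as $\re\alpha(X)$ plus
a skew-symmetric operator. If $\alpha(X)$ were nonzero and purely imaginary, then $\R X\oplus V_\alpha$
would be the algebra of plane motions. Hence, by (3),
\begin{equation}
\ker(\re\alpha)=\ker\alpha,
\label{eq:ker}
\end{equation}
and in particular $\re\alpha\neq0$.

Suppose that $\re\alpha$ and $\re\beta$ are not positive multiples of each other, for two weights
$\alpha$ and $\beta$. Then $\re\alpha(X)>0>\re\beta(X)$ for some $X\in\mathfrak a$. After rescaling $X$
by a nonzero real number, and exchanging $\alpha$ and $\beta$ if necessary, these values are $1/2$ and
$-\kappa/2$ with $0<\kappa\leq1$. Thus $\R X\oplus V_\alpha\oplus V_\beta$ is of type (2), which is
impossible.

So all the forms $\re\alpha$ have the same kernel $\mathfrak a_0$, of codimension one in $\mathfrak a$,
and they are all positive at some $X\in\mathfrak a$. By \eqref{eq:ker}, $\mathfrak a_0$ acts nilpotently
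on $\mathfrak m$. The subalgebra $\mathfrak a_0\oplus\mathfrak m$ is then nilpotent, hence abelian.
It follows that
\[\g=\mathfrak a_0\times(\R X\ltimes\mathfrak m),\]
and all eigenvalues of $M=\ad X|_{\mathfrak m}$ have positive real part. Since $G$ is simply connected,
it has the stated form. Moreover $\operatorname{tr}\ad X>0$, so $G$ is not unimodular.
\end{proof}

\end{document}
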